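\documentclass[pre,aps,amssymb,amsmath,twocolumn]{revtex4}
\usepackage{bm}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\sv}{{\mathbf s}}
\newcommand{\om}{{\bm\omega}}
\newcommand{\Rc}{{\cal R}}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits}

\begin{document}

\title{Extremal collision statistics for random flights with anisotropic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound all moments of the number $n_V$ of collisions that an exponential random flight performs before leaking from an arbitrary domain $V$, in dimension $d\ge2$ and for any distribution of the scattering angle. The bounds are explicit, contain the scattering kernel only through its mean cosine $\mu$, and do not require the equilibrium distribution. For an isotropic source at the center of a symmetric star-shaped domain they are the exact maxima over all kernels. This holds unconditionally for the first two moments, and for all moments when the source is at least $2\mu/(1-\mu)$ mean free paths from the boundary. For an isotropic source anywhere in a domain with the volume of a sphere of radius $R$, we obtain the sharp inequality $\langle n_V\rangle\le R+(1-\mu)R^2/2$. For an explicit class of moderately anisotropic kernels, we further prove that the sphere maximizes the entire distribution of $n_V$ at fixed volume.
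\end{abstract}
\maketitle

\section{Introduction}

Neutrons in a reactor, photons in tissue and swimming bacteria all move along straight flights interrupted by random changes of direction~\cite{case,weiss}. The number $n_V$ of collisions suffered in a region $V$ controls the energy deposited there and the chance of a reaction. When $V$ spans only a few mean free paths, diffusion theory is unreliable, and the statistics of $n_V$ depends on the shape of $V$ and on the whole angular distribution of the scattering.

Zoia, Dumonteil and Mazzolo expressed the moments $\langle n_V^m\rangle$ as $m$-fold convolutions of the equilibrium collision density, first for isotropic~\cite{zdm_prl} and then for anisotropic scattering~\cite{zdm}. Feynman-Kac equations for the full distribution, with or without branching, followed~\cite{zdm_fk,zdm_branch}. Evaluating these formulas requires solving the transport equation in $V$. In Ref.~\cite{zdm} this was done for the one-dimensional {\em rod model}~\cite{wing}. Recent work in higher dimension treats the limit of small mean free paths~\cite{dorsogna}, or a specific kernel in a slab~\cite{cordery}. Cauchy's formula holds for general kernels and shapes, but it gives only the mean, for particles entering uniformly through the boundary~\cite{blanco,mazzolo}.

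When the transport equation cannot be solved, one may compare $V$ with a simpler domain. At fixed volume the sphere maximizes the survival probability of Brownian motion~\cite{luttinger,aizenman}, and related inequalities hold for processes with independent increments~\cite{banuelos}. In neutron transport, isoperimetric inequalities of this kind were given by Dresner for isotropic scattering~\cite{dresner}; see also Ref.~\cite{suragan}. Anisotropy correlates successive flights, and these results then no longer apply.

Here we maximize the moments of Ref.~\cite{zdm} over the scattering kernel, at fixed mean cosine. The answer, Eqs.~\eqref{main} and~\eqref{maximum}, is an angular average of rod model moments. The rod model thus gives rigorous bounds in every dimension and geometry, with absorption and anisotropic sources allowed. Maximizing also over the shape gives the sharp volume bound~\eqref{volume}. Finally, for a fixed kernel satisfying the differential inequality~\eqref{admissible}, we prove that the sphere maximizes every survival probability, Eq.~\eqref{order}. To our knowledge, these results are new for anisotropic scattering.

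The model is defined in Sec.~\ref{model}. The moment bounds are derived in Sec.~\ref{statistics}, and the optimality of the sphere in Sec.~\ref{sphere}. Section~\ref{diffusion} concerns large domains, Sec.~\ref{examples} contains examples, and Sec.~\ref{conclusions} concludes. Two auxiliary results are placed in the Appendixes.

\section{Random flights: transport kernels and survival probabilities}
\label{model}

A particle is emitted at the origin of a homogeneous medium of dimension $d\ge2$. Its initial direction has a density ${\cal S}(\om)$ with respect to the normalized uniform measure $d\om$. We assume that $\Lambda=\sup{\cal S}$ is finite; an isotropic source has $\Lambda=1$. The flight lengths are independent of each other and of the directions, with density $\tau(\ell)$. For {\em exponential flights}, $\tau(\ell)=e^{-\ell}$, the mean free path being the unit of length.

A collision absorbs the particle with probability $1-p$. Otherwise it deflects the particle by a random angle $\theta$, with uniform azimuth (for $d=2$, left and right are equally likely). The law of $\theta$ is arbitrary and may contain delta peaks. We set
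\begin{equation}
\mu=\langle\cos\theta\rangle,\qquad \eta=1-\mu,
\end{equation}
so that the mean outgoing direction is $\mu$ times the incoming one. The {\em rod kernel} is the law with $\theta=0$ and $\theta=\pi$ only, with probabilities $(1+\mu)/2$ and $(1-\mu)/2$.

Let $V$ be an open set of finite volume $|V|$ containing the origin, and let $\delta$ be the distance from the origin to its boundary. We write $B_\rho=\{|\rr|<\rho\}$ for the centered sphere of radius $\rho$, and define $R$ by
\begin{equation}
|B_R|=\Lambda|V|.
\label{radius}
\end{equation}
Unless otherwise stated we use leakage boundary conditions: the particle is lost as soon as it leaves $V$. Both scattering and absorption events are counted in $n_V$, and the emission is not.

It is convenient to generate the trajectory in the infinite medium without absorption. Let $\rr_1,\rr_2,\ldots$ be the collision points, $\rr_0=0$, and let $\gamma_k$ be the broken line from $\rr_0$ to $\rr_k$. The survival probabilities are then
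\begin{equation}
q_V(k)=\Prob(n_V\ge k)=p^{k-1}\Prob(\gamma_k\subset V).
\label{survival}
\end{equation}
We work with the binomial moments $M_m(V)=\langle\binom{n_V}{m}\rangle$. The ordinary moments are
\begin{equation}
\langle n_V^m\rangle=\sum_{j=1}^m j!\,S_{m,j}\,M_j(V),
\label{stirling}
\end{equation}
where the Stirling numbers of the second kind $S_{m,j}$ are positive. Upper bounds on the $M_j$ therefore carry over to $\langle n_V^m\rangle$.

\section{Collision statistics}
\label{statistics}

\subsection{From arbitrary domains to spheres}

In this subsection $\tau$ and $p$ are arbitrary. Let $\sigma(r)$ be the fraction of the surface $|\rr|=r$ that lies in $V$, and put
\begin{equation}
\sigma_*(r)=\inf_{0\le s\le r}\min\{1,\Lambda\sigma(s)\}.
\end{equation}
This function is nonincreasing, equals $1$ for $r<\delta$, and tends to zero because $|V|$ is finite. Since $V$ is open, $\sigma$ is lower semicontinuous, so $\sigma_*$ is right-continuous. We can thus introduce a random radius $\Rc\ge\delta$, independent of the trajectory, by
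\begin{equation}
\Prob(\Rc>r)=\sigma_*(r).
\end{equation}
Its law depends only on $V$ and $\Lambda$. From Eq.~\eqref{radius},
\begin{equation}
\langle\Rc^d\rangle=d\int_0^\infty r^{d-1}\sigma_*(r)\,dr\le R^d.
\label{meanvolume}
\end{equation}

Take a trajectory emitted isotropically, with initial direction $\om_0$. Its law is invariant under rotations, and weighting it by ${\cal S}(\om_0)$ reproduces the actual source. Averaging over uniformly distributed rotations $O$, we have
\begin{equation}
\Prob(\gamma_k\subset V)=\Big\langle\int dO\,{\cal S}(O\om_0)\,{\mathbf 1}[O\gamma_k\subset V]\Big\rangle_{\rm iso}.
\label{rotation}
\end{equation}
Let $X_k$ be the largest distance from the origin on $\gamma_k$. Its law does not depend on ${\cal S}$. For each $s\le X_k$ the line $\gamma_k$ has a point at distance $s$, and a fraction $\sigma(s)$ of the rotations sends this point into $V$. The integral in Eq.~\eqref{rotation} is thus at most $\Lambda\sigma(s)$. It is also at most $1$, hence at most $\sigma_*(X_k)$. Now $\langle\sigma_*(X_k)\rangle=\Prob(X_k<\Rc)$, so that
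\begin{equation}
q_V(k)\le\langle q_{B_\Rc}(k)\rangle\qquad\mbox{for all }k\ge1.
\label{mixture}
\end{equation}
Summing by parts, the mean of any nondecreasing function of $n_V$ is at most its value in a sphere of random radius $\Rc$.

\subsection{From spheres to the rod}
\label{torod}

For the rest of this Section the flights are exponential. Absorption can only reduce $n_V$, so we may take $p=1$. Let $u_m(\rr,\om)$ be the $m$-th binomial moment for a particle starting a flight at $(\rr,\om)$ in $B_\rho$. Define the backward displacement operator
\begin{equation}
{\rm T}[g](\rr,\om)=\int_0^{s_*}e^{-s}g(\rr+s\om,\om)\,ds,
\end{equation}
where $s_*\le2\rho$ is the distance to the boundary along $\om$, and let ${\rm C}$ be the average over the direction after scattering. The operator ${\rm TC}$ preserves positivity and has norm at most $1-e^{-2\rho}$ on bounded functions. In particular, the collision number has a geometric tail and every $u_m$ is bounded. Conditioning on the first flight and using $\binom{n+1}{m}=\binom nm+\binom n{m-1}$ gives
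\begin{equation}
u_m={\rm TC}[u_m+u_{m-1}],\qquad u_0=1.
\label{backward}
\end{equation}
This is the backward form of the moment formulas of Refs.~\cite{zdm,zdm_branch}.

Consider smooth trial functions $U_m$, with $U_0=1$, and their residuals
\begin{equation}
E_m=\om\cdot\nabla U_m-U_m+{\rm C}[U_m+U_{m-1}].
\end{equation}
Suppose that $E_m\le0$, and that $U_m\ge0$ for outgoing directions on the boundary. Integrating the derivative of $e^{-s}U_m(\rr+s\om,\om)$ from $0$ to $s_*$ gives $U_m\ge{\rm TC}[U_m+U_{m-1}]$. Subtracting Eq.~\eqref{backward},
\begin{equation}
({\rm I}-{\rm TC})[U_m-u_m]\ge{\rm TC}[U_{m-1}-u_{m-1}].
\label{comparison}
\end{equation}
The Neumann series for $({\rm I}-{\rm TC})^{-1}$ converges and preserves positivity. Hence $U_{m-1}\ge u_{m-1}$ implies $U_m\ge u_m$.

As in the classical $P_1$ approximation~\cite{case}, we take trial functions linear in the direction:
\begin{equation}
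U_m=a_m(r)-c_m(r)\,\xi,\qquad \xi=\om\cdot\rr/r.
\end{equation}
Then ${\rm C}[U_m]=a_m-\mu c_m\xi$ for every kernel. Starting from $a_0=1$ and $c_0=0$, we choose
\begin{eqnarray}
c_m(r)&=&\int_0^r a_{m-1}(s)\,ds,\nonumber\\
a_m(r)&=&c_m(\rho)+\int_r^\rho[\eta c_m(s)-\mu c_{m-1}(s)]\,ds.
\label{recursion}
\end{eqnarray}
The $a_m$ are even polynomials in $r$ and the $c_m$ are odd, so $U_m$ is smooth at the origin. Using $\om\cdot\nabla r=\xi$ and $\om\cdot\nabla\xi=(1-\xi^2)/r$, we find
\begin{eqnarray}
E_m&=&(a_m'+\eta c_m-\mu c_{m-1})\xi+(a_{m-1}-c_m')\nonumber\\
&&+(1-\xi^2)(c_m'-c_m/r).
\end{eqnarray}
The first line vanishes by Eq.~\eqref{recursion}, which leaves
\begin{equation}
E_m=(1-\xi^2)\Big[a_{m-1}(r)-\frac1r\int_0^r a_{m-1}(s)\,ds\Big].
\label{residual}
\end{equation}
This is nonpositive if $a_{m-1}$ is nonincreasing. On the boundary, $U_m=c_m(\rho)(1-\xi)$. This is nonnegative once $U_{m-1}\ge u_{m-1}$, because $a_{m-1}$ is the angular average of $U_{m-1}$. By induction,
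\begin{equation}
M_m(B_\rho)\le b_m(\rho)\equiv a_m(0),
\label{ball}
\end{equation}
provided that $a_0,\ldots,a_{m-1}$ are nonincreasing on $[0,\rho]$.

Since $a_0=1$ and $a_1=\rho+\eta(\rho^2-r^2)/2$, this condition always holds for $m=1,2$. We now show that it holds for all $m$ if $\eta\rho\ge2\mu$. Put $e_j=\eta a_j-\mu a_{j-1}$, with $a_{-1}=0$. Equation~\eqref{recursion} gives $a_{j+1}''=-e_j$ and $a_{j+1}'(0)=0$. Assume that $a_j$ is nonnegative, nonincreasing and concave, and that $e_j\ge0$, as is the case for $j=0$. Then $a_{j+1}$ is concave and nonincreasing. By concavity, $a_j$ lies above the straight line from $(0,a_j(0))$ to $(\rho,0)$, so that
\begin{equation}
a_{j+1}(r)\ge a_{j+1}(\rho)=\int_0^\rho a_j\,ds\ge\frac\rho2a_j(0)\ge\frac\rho2a_j(r).
\end{equation}
Hence $a_{j+1}\ge0$ and $e_{j+1}\ge(\eta\rho/2-\mu)a_j\ge0$, which closes the induction.

For the rod kernel, a particle emitted at the center stays on a diameter, where $\xi=\pm1$. There $E_m=0$, and $U_m=0$ at the exit, so Eq.~\eqref{comparison} is an equality. Thus $b_m(\rho)$ is exactly the $m$-th binomial moment of the rod model on $(-\rho,\rho)$, for all $m$ and $\rho$. The first two are
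\begin{eqnarray}
b_1(\rho)&=&\rho+\frac{\eta}{2}\rho^2,\nonumber\\
b_2(\rho)&=&\frac{1+\eta}{2}\rho^2+\frac{5\eta}{6}\rho^3+\frac{5\eta^2}{24}\rho^4,
\label{b12}
\end{eqnarray}
in agreement with Ref.~\cite{zdm}. To obtain the others, sum Eq.~\eqref{recursion} with weights $(z-1)^m$. The sums $a$ and $c$ obey $c'=(z-1)a$ and $a'=-(1-\mu z)c$, with $c(0)=0$ and $a(\rho)=1+c(\rho)$. Solving this system yields
\begin{equation}
\sum_{m=0}^\infty b_m(\rho)(z-1)^m=\Big[\cos\kappa\rho-\frac{z-1}{\kappa}\sin\kappa\rho\Big]^{-1},
\label{generating}
\end{equation}
where $\kappa^2=(z-1)(1-\mu z)$.

\subsection{Extremal moments}

Combining Eqs.~\eqref{mixture} and~\eqref{ball} gives our main result. For exponential flights with any kernel of mean cosine $\mu$, any absorption and any domain,
\begin{equation}
M_m(V)\le\langle b_m(\Rc)\rangle=\int_0^\infty b_m'(r)\,\sigma_*(r)\,dr.
\label{main}
\end{equation}
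This holds for $m=1,2$ without restriction, and for all $m$ when $\eta\delta\ge2\mu$, in particular whenever $\mu\le0$. In the remaining cases with $\mu<1$, it holds with $\Rc$ replaced by $\max\{\Rc,2\mu/\eta\}$, since enlarging a sphere can only increase the collision number.

The bound cannot be improved. Suppose that the source is isotropic and that $V$ is symmetric and star-shaped, i.e., $V=\{r\om:0\le r<\rho(\om)\}$ with $\rho(-\om)=\rho(\om)$. Boxes, finite cylinders and ellipsoids centered at the source are examples. Then $\Rc$ has the law of $\rho(\om)$. With the rod kernel and $p=1$, a particle emitted along $\om$ follows the rod model on a segment of half-length $\rho(\om)$, and Eq.~\eqref{main} is an equality. Under the same conditions on $m$ as above, therefore,
\begin{equation}
\max_{\mbox{\scriptsize kernels with given }\mu}M_m(V)=\int b_m(\rho(\om))\,d\om.
\label{maximum}
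\end{equation}
One kernel attains all these maxima, so Eq.~\eqref{stirling} also gives the exact maximum of $\langle n_V^m\rangle$.

\subsection{Bounds at fixed volume}
\label{fixedvolume}

Equation~\eqref{meanvolume} and Jensen's inequality give $\langle\Rc^j\rangle\le R^j$ for $0\le j\le d$. From Eqs.~\eqref{b12} and~\eqref{main} we obtain, in every dimension $d\ge2$,
\begin{equation}
\langle n_V\rangle\le R+\frac{1-\mu}{2}R^2.
\label{volume}
\end{equation}
This is valid for every shape, source position and kernel. Equality holds for the rod kernel with $p=1$ and an isotropic source at the center of a sphere. If $p<1$, Eq.~\eqref{survival} shows that $\langle n_V\rangle$ is the mean of $(1-p^n)/(1-p)$, where $n$ is the count without absorption. This function of $n$ is increasing and concave, so Eq.~\eqref{volume} improves to
\begin{equation}
\langle n_V\rangle\le\frac{1-p^{\,R+\eta R^2/2}}{1-p}.
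\end{equation}

For $d\ge4$, the same argument gives the sharp bound $M_2(V)\le b_2(R)$. For $d=2,3$ and $\mu<1$, no bound on the second moment in terms of $|V|$ and $\mu$ exists. To see this, attach to a sphere a thin symmetric double cone of length $L$, keeping the total volume fixed. The solid angle of the cone is of order $L^{-d}$, and the right-hand side of Eq.~\eqref{maximum} grows as $\eta^2L^{4-d}$. In these dimensions the mean is thus the only integer moment controlled by $|V|$ and $\mu$ alone.

\section{Optimality of the sphere}
\label{sphere}

The last example shows that the sphere cannot maximize the whole distribution for every kernel. We now give a condition under which it does. In this Section the source is isotropic, so that $|B_R|=|V|$, the probability $p$ is arbitrary, and $\tau(\ell)$ is any nonincreasing density.

\subsection{Admissible kernels}

Let $\beta=(d-1)/2$. For $h>-1$ define the decreasing function
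\begin{equation}
F(h)=N_d\int_0^\infty\!\!\int_0^\infty(vv')^{\beta-1}e^{-v^2-v'^2-2hvv'}dv\,dv',
\label{Fdef}
\end{equation}
with $N_d$ fixed by $F(1)=1$. For $d=3$ one has $F(\cos\phi)=\phi/\sin\phi$ (Appendix~\ref{appF}).

Suppose that the outgoing direction has a density $f(\theta)$ with respect to $d\om$. We call $f$ {\em admissible} if it is proportional to $F(h(\theta))$, where $h$ is even, $2\pi$-periodic, twice continuously differentiable, and
\begin{equation}
h+\frac{d^2h}{d\theta^2}\ge0,\qquad h(0)\le1,\qquad h(\pi)\le1.
\label{admissible}
\end{equation}
Isotropic scattering can be represented by $h=1/2$, for which the inequalities are strict. Every kernel close enough to the isotropic one, together with two derivatives, is therefore admissible. Explicit ranges are given in Sec.~\ref{examples}.

The first inequality in Eq.~\eqref{admissible} says that $h$ is the support function of a compact convex set ${\cal K}$ in the plane~\cite{schneider}. As $h$ is even, ${\cal K}$ is symmetric about the first axis, and for $0\le\theta\le\pi$
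\begin{equation}
h(\theta)=\max_{(x,y)\in{\cal K}}\,(x\cos\theta+|y|\sin\theta).
\label{support}
\end{equation}
The other two inequalities give $|x|\le1$ on ${\cal K}$. In particular $h>-1$ for $0<\theta<\pi$.

Let $\sv$ and $\sv'$ be successive flight vectors, with lengths $\ell$ and $\ell'$ and mutual angle $\theta$. Rescaling $v$ and $v'$ in Eq.~\eqref{Fdef} gives
\begin{equation}
\frac{F(h(\theta))}{(\ell\ell')^\beta}=N_d\int_0^\infty\!\!\int_0^\infty(vv')^{\beta-1}e^{-H(v\sv,v'\sv')}dv\,dv',
\label{vertex}
\end{equation}
where $H(\sv,\sv')=\ell^2+\ell'^2+2\ell\ell'h(\theta)$. By Eq.~\eqref{support},
\begin{equation}
H=\max_{(x,y)\in{\cal K}}\big[\ell^2+\ell'^2+2x\,\sv\cdot\sv'+2|y|\,|\sv\wedge\sv'|\big].
\label{energy}
\end{equation}

Fix a unit vector ${\mathbf e}$, and write $\sv=\sv_\perp+t{\mathbf e}$ and $\sv'=\sv'_\perp+t'{\mathbf e}$. At fixed transverse parts, $H$ is an even convex function of $(t,t')$. Indeed, the first three terms in Eq.~\eqref{energy} make a nonnegative quadratic form in $(\sv,\sv')$, because $|x|\le1$. The exterior product is affine in $(t,t')$, because ${\mathbf e}\wedge{\mathbf e}=0$, so its norm is convex; this observation is classical in convex geometry~\cite{shephard}. A maximum of convex functions is convex. Finally, $(t,t')\to(-t,-t')$ is a reflection of both vectors, which leaves $H$ unchanged.

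\subsection{Leakage boundaries}

Put $\sv_i=\rr_i-\rr_{i-1}$ and $\ell_i=|\sv_i|$, and let $\theta_i$ be the angle between $\sv_i$ and $\sv_{i+1}$. Up to a constant, the joint density of $\rr_1,\ldots,\rr_k$ is
\begin{equation}
\prod_{i=1}^k\frac{\tau(\ell_i)}{\ell_i^{2\beta}}\prod_{i=1}^{k-1}f(\theta_i)
=\frac{\prod_{i=1}^k\tau(\ell_i)}{(\ell_1\ell_k)^\beta}\prod_{i=1}^{k-1}\frac{f(\theta_i)}{(\ell_i\ell_{i+1})^\beta}.
\label{density}
\end{equation}
On the right, the geometric factor $\ell_i^{-2\beta}$ of each flight has been shared between its two ends. The first fraction is a product of nonincreasing functions of the individual $\ell_i$. Each of them is a positive superposition of steps ${\mathbf 1}[\ell_i<L_i]$. Applying Eq.~\eqref{vertex} to the other factors, we write the density as a positive superposition of the weights
\begin{equation}
W=\prod_{i=1}^k{\mathbf 1}[\ell_i<L_i]\;\exp\Big[-\sum_{i=1}^{k-1}H(v_i\sv_i,v_i'\sv_{i+1})\Big].
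\end{equation}

Each $W$ is bounded and has bounded support. For every ${\mathbf e}$, at fixed transverse coordinates, it is an even log-concave function of the coordinates of $\rr_1,\ldots,\rr_k$ along ${\mathbf e}$. The rearrangement inequality~\eqref{weighted} therefore applies to each $W$. After superposition it gives, for every finite set $J$ of collision indices,
\begin{equation}
\Prob(\rr_j\in V,\ j\in J)\le\Prob(\rr_j\in B_R,\ j\in J).
\label{points}
\end{equation}

Take $J=\{1,\ldots,k\}$. The event $\gamma_k\subset V$ implies the event on the left. The event on the right is $\gamma_k\subset B_R$, since $B_R$ is convex. For every admissible kernel we conclude that
\begin{equation}
q_V(k)\le q_{B_R}(k)\qquad\mbox{for all }k\ge1.
\label{order}
\end{equation}
The centered sphere thus maximizes every moment at fixed volume. For exponential flights, Eq.~\eqref{ball} then gives $M_2(V)\le b_2(R)$ also for $d=2,3$, and $M_m(V)\le b_m(R)$ for all $m$ when $\eta R\ge2\mu$.

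Equation~\eqref{order} also bears on criticality. If each collision releases on average $c$ particles, with angular law $f$, the mean total number of collisions is $\sum_kc^{k-1}\Prob(\gamma_k\subset V)$. If this sum is finite for $B_R$, it is finite for $V$. The sphere therefore has the smallest critical volume for admissible kernels, as it does for isotropic scattering~\cite{dresner,suragan}.

\subsection{Transparent boundaries}

Suppose now that $V$ is only a counting region, which the particle may leave and re-enter. Then
\begin{equation}
M_m(V)=\sum_{j_1<\cdots<j_m}p^{\,j_m-1}\Prob(\rr_{j_1},\ldots,\rr_{j_m}\in V).
\end{equation}
By Eq.~\eqref{points}, $M_m(V)\le M_m(B_R)$ for all $m$ and all admissible kernels.

For the mean of exponential flights, no condition on the kernel is needed. This follows from the spectral representation of the infinite-medium solution~\cite{case,mika}, which we recall. For $p<1$, the operator ${\rm A}={\rm I}-p{\rm C}$ is self-adjoint on $L^2(d\om)$, with ${\rm A}\ge1-p$. The angle-integrated collision density $\Psi(\rr)$ has the Fourier transform $\hat\Psi(k{\mathbf e})=(1,({\rm A}+ik\,{\mathbf e}\cdot\om)^{-1}1)$, which is real by symmetry. The spectral theorem for ${\rm A}^{-1/2}({\mathbf e}\cdot\om){\rm A}^{-1/2}$ gives
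\begin{equation}
\hat\Psi=\int\frac{w(d\nu)}{1+k^2\nu^2}=\int w(d\nu)\int_0^\infty e^{-s-sk^2\nu^2}ds.
\end{equation}
The measure $w$ is finite and positive, and has no mass at $\nu=0$ because that operator is injective. Hence $\Psi$ is a superposition of centered Gaussians and decreases with $r$. It follows that $\langle n_V\rangle=\int_V\Psi\,d\rr$ is largest for $V=B_R$. The case $p=1$ follows by monotone convergence.

\section{Diffusion limit}
\label{diffusion}

We return to exponential flights with leakage, an isotropic source, $p=1$ and an arbitrary kernel. For $m=1$ the residual~\eqref{residual} vanishes identically. The function $U_1-\rho$ also has zero residual, and it is nonpositive for outgoing directions on the boundary. Reversing the inequalities in Eq.~\eqref{comparison} gives $\langle n_{B_R}\rangle\ge\eta R^2/2$. Moreover $\langle n_{B_R}\rangle\ge R$, because the mean collision number equals the mean travelled length. With Eq.~\eqref{volume}, we obtain
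\begin{equation}
\frac{\langle n_V\rangle}{\langle n_{B_R}\rangle}\le\frac{b_1(R)}{\langle n_{B_R}\rangle}\le1+\min\Big\{\frac{\eta R}{2},\frac{2}{\eta R}\Big\}.
\label{ratio}
\end{equation}

In the diffusion limit $\eta R\gg1$, and in the ballistic limit $\eta R\ll1$, the bound~\eqref{volume} is therefore asymptotically attained by the sphere for every kernel, with an error uniform in the kernel. For $\eta R\gg1$ it reduces to the known Brownian inequality for the mean exit time~\cite{aizenman}, with diffusion coefficient $1/(\eta d)$. For the mean in a sphere, this also proves the scaling with $\eta$ proposed in Ref.~\cite{zdm}.

For other shapes the maximum~\eqref{maximum} can exceed the diffusive value, because the rod kernel never changes the line of motion. For an ellipse of semi-axes $L_1$ and $L_2$, the leading term of the maximal mean is $\eta L_1L_2/2$, whereas diffusion theory gives $\eta L_1^2L_2^2/(L_1^2+L_2^2)$. Their ratio is $5/4$ when $L_1=2L_2$.

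\section{Examples of calculations}
\label{examples}

\subsection{A square domain}

Take $d=2$, $p=1$ and an isotropic source at the center of a square of side $2L$. By symmetry, the average in Eq.~\eqref{maximum} is over $\rho=L/\cos\varphi$, with $\varphi$ uniform in $[0,\pi/4]$. Writing $\lambda=\ln(1+\sqrt2)$, we find
\begin{eqnarray}
\max\langle n_V\rangle&=&\frac{4\lambda L+2\eta L^2}{\pi},\\
\max\langle n_V(n_V-1)\rangle&=&\frac{4(1+\eta)L^2}{\pi}+\frac{20\eta^2L^4}{9\pi}\nonumber\\
&&+\frac{10(\sqrt2+\lambda)\eta L^3}{3\pi}.
\end{eqnarray}
These are the exact maxima over all kernels with mean cosine $1-\eta$, for every $L$.

\subsection{Phase functions in three dimensions}

For $d=3$, the choice $h=-\cos\theta$ gives the admissible kernel $f\propto(\pi-\theta)/\sin\theta$, whose mean cosine is $4/\pi^2\simeq0.405$. The family $h=-x\cos\theta$ with $|x|\le1$ covers all $|\mu|\le4/\pi^2$.

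To test other kernels, regard $f$ as a smooth positive function of $u=\cos\theta$. Admissibility is preserved by $u\to-u$, so it suffices to treat forward scattering. For nondecreasing $f$, Appendix~\ref{appF} shows that Eq.~\eqref{admissible} holds if $1/f$ is convex in $u$ and
\begin{equation}
\frac{f'(-1)}{f(-1)}\le\frac13,\qquad \frac{f'(1)}{f(1)}\ge\Theta(Q),\qquad Q=\frac{f(1)}{f(-1)}.
\label{test}
\end{equation}
Here $\Theta$ is defined parametrically, for $0\le\phi<\pi$, by
\begin{equation}
Q=\frac{\phi}{\sin\phi},\qquad \Theta=\cot^2\phi-\frac{\cot\phi}{\phi}.
\label{Theta}
\end{equation}
It is nonpositive for $Q\le\pi/2$ and increasing beyond. Evaluating Eq.~\eqref{Theta} at $\phi=1.70$, $1.80$, $1.87$ and $1.97$ gives
\begin{eqnarray}
&&\Theta(1.71)<0.094,\qquad\Theta(1.84)<0.185,\nonumber\\
&&\Theta(1.95)<0.261,\qquad\Theta(2.13)<0.393.
\label{values}
\end{eqnarray}

The linearly anisotropic kernel $f=1+3\mu u$ is admissible for $|\mu|\le1/12$. Its reciprocal is convex, and $3\mu/(1-3\mu)\le1/3$. For $0\le\mu\le1/15$ we have $Q\le3/2<\pi/2$. For $1/15\le\mu\le1/12$ we have $Q\le5/3$ and $f'(1)/f(1)\ge1/6$, which suffices by Eq.~\eqref{values}.

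The Henyey-Greenstein kernel~\cite{hg}, $f\propto(1+\mu^2-2\mu u)^{-3/2}$, is admissible for $|\mu|\le1/8$. Its reciprocal is convex, $Q=[(1+\mu)/(1-\mu)]^3$, and $f'(\pm1)/f(\pm1)=3\mu/(1\mp\mu)^2$. The first ratio in Eq.~\eqref{test} is thus at most $8/27$. For $0\le\mu\le0.075$ we have $Q<\pi/2$. For $0.075\le\mu\le0.11$ we have $Q<1.95$ and $f'(1)/f(1)>0.262$. For $0.11\le\mu\le1/8$ we have $Q<2.13$ and $f'(1)/f(1)>0.416$.

Finally, elastic neutron scattering on a nucleus of mass ratio $A$, isotropic in the center-of-mass frame, has $f\propto(u+Z)^2/Z$ with $Z=\sqrt{A^2-1+u^2}$. This kernel is admissible for all $A\ge7$. Indeed, $f'/f=2/Z-u/Z^2$ is positive, and its derivative $-(Z^2+2uZ-2u^2)/Z^4$ is negative. Hence $f$ is increasing and $1/f$ is convex. The first ratio in Eq.~\eqref{test} is at most $15/49$, and $Q=[(A+1)/(A-1)]^2$. For $A\ge9$ we have $Q\le25/16<\pi/2$. For $7\le A\le9$ we have $Q\le16/9$ and $f'(1)/f(1)\ge17/81>0.185$. In the one-speed approximation, Eq.~\eqref{order} thus applies to such scattering on beryllium, carbon and all heavier nuclei.

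\section{Conclusions}
\label{conclusions}

We have bounded the collision moments of exponential flights in arbitrary domains by explicit geometric integrals, without solving the transport equation. The rod model is the extremal case: it attains the bounds in symmetric star-shaped domains, and its mean collision number is the largest possible at given volume and mean cosine. For admissible kernels, the sphere maximizes the whole distribution, despite the correlations between flights.

Three questions are not settled here. For $m\ge3$, we have proved the sharp form of Eq.~\eqref{main} only when $\eta\delta\ge2\mu$, and we do not know whether this restriction is needed. Condition~\eqref{admissible} is sufficient for Eq.~\eqref{order}, but we do not claim that it is necessary. Lastly, for a fixed kernel that is not admissible, we have shown that the sphere maximizes the mean with leakage only up to the factor in Eq.~\eqref{ratio}. By Eqs.~\eqref{meanvolume} and~\eqref{mixture}, exact optimality would follow if $\langle n_{B_\rho}\rangle$ were shown to be concave in $\rho^d$.

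\appendix

\section{Rearrangement inequality}

We use two published facts. The first is the inequality of Rogers~\cite{rogers} and of Brascamp, Lieb and Luttinger~\cite{bll}. For finitely many nonnegative integrable functions $g_i$ on the line and linear forms $l_i$ on ${\mathbb R}^k$,
\begin{equation}
\int\prod_ig_i(l_i({\mathbf t}))\,d{\mathbf t}\le\int\prod_ig_i^*(l_i({\mathbf t}))\,d{\mathbf t},
\label{bll}
\end{equation}
where $g_i^*$ is the symmetric decreasing rearrangement of $g_i$. The second concerns Steiner symmetrization along ${\mathbf e}$, which replaces each section of $V$ by a line parallel to ${\mathbf e}$ with a segment of equal length centered on the plane $\rr\cdot{\mathbf e}=0$. A suitable sequence of such operations makes the volume of the symmetric difference between $V$ and the centered sphere of equal volume tend to zero~\cite{bll}.

Let $W(\rr_1,\ldots,\rr_k)\ge0$ be bounded, with bounded support. Write $\rr_j=\rr_j^\perp+t_j{\mathbf e}$, and suppose that $W$ is even and log-concave in ${\mathbf t}=(t_1,\ldots,t_k)$ for all ${\mathbf e}$ and $\rr_j^\perp$. If $|B_R|=|V|$, then
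\begin{equation}
\int W\prod_{j\in J}{\mathbf 1}[\rr_j\in V]\le\int W\prod_{j\in J}{\mathbf 1}[\rr_j\in B_R],
\label{weighted}
\end{equation}
the integrals being over $\rr_1,\ldots,\rr_k$. This extension of Eq.~\eqref{bll} is known~\cite{christ,paouris}, and we recall its proof.

At fixed $\rr_j^\perp$, the weight $W$ is the integral of the indicators of its superlevel sets, which are bounded, symmetric and convex. Up to a null set, each is a decreasing limit of symmetric polytopes. The indicator of such a polytope is a product of factors $g_i(l_i({\mathbf t}))$ with $g_i=g_i^*$. Apply Eq.~\eqref{bll} to these factors together with the indicators of the sections of $V$, and integrate over the levels and the $\rr_j^\perp$. This shows that Steiner symmetrization of $V$ does not decrease the left-hand side of Eq.~\eqref{weighted}. Since $W$ is bounded with bounded support, we may pass to the limit along the sequence of symmetrizations.

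\section{The admissibility test for $d=3$}
\label{appF}

Equation~\eqref{Fdef} is a Laplace transform in $h$, so $F$ is log-convex, and $-F'/F$ is positive and decreasing. For $\beta=1$, substituting $v=sx$ and $v'=s(1-x)$ and integrating over $s$ gives
\begin{equation}
F(h)=\int_0^1\frac{dx}{1-2(1-h)x(1-x)}.
\end{equation}
It follows that $F(\cos\phi)=\phi/\sin\phi$ and $F'(1)=-1/3$. Also, $1/F$ is a harmonic mean of positive affine functions of $h$. It is therefore concave and increasing, and it maps $(-1,1]$ onto $(0,1]$.

For nondecreasing $f$, define $h(u)$ by $F(h)=f(u)/f(-1)$. Then $h\le h(-1)=1$. If $1/f$ is convex, $h$ is an increasing convex function of a convex function, so $h_{uu}\ge0$. In terms of $u$,
\begin{equation}
h+\frac{d^2h}{d\theta^2}=(h-uh_u)+(1-u^2)h_{uu}.
\end{equation}
The last term is nonnegative. The derivative of $h-uh_u$ is $-uh_{uu}$, so its minimum is at $u=\pm1$. It remains to require $h-uh_u\ge0$ at these two points, with $h_u=(f'/f)(F/F')$.

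At $u=-1$ this is the first inequality in Eq.~\eqref{test}. At $u=1$ it reads $f'(1)/f(1)\ge-hF'(h)/F(h)$, where $F(h)=Q$. Setting $h=\cos\phi$ turns the right-hand side into the function $\Theta$ of Eq.~\eqref{Theta}. It is nonpositive for $h\ge0$, that is, for $Q\le\pi/2$. For $h<0$, both $-h$ and $-F'/F$ are positive and increase with $Q$, so $\Theta$ is increasing.

\end{document}
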